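\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bY}{\mathbf{Y}^{\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A short justification of the particle-temperature diagnostic for
infinite swapping algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite swapping is the Monte Carlo scheme that results from parallel
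tempering when swaps are attempted infinitely fast. Doll, Dupuis and Nyquist
proved that if the observed assignment of temperatures to particles is far
from uniform, then with conditional probability tending to one the output of
the scheme is not close to its target. Their proof passes through an ergodic
stochastic control problem. We give a direct proof, for any number of
temperatures and with exponential decay. It rests on one explicit perturbation
of the empirical measure: add a little of the stationary distribution, and
remove a little mass from a state where all the particles coincide.
\end{abstract}

\section{Introduction}

The infinite swapping (INS) algorithm was introduced in \cite{plattner,dlpd}
as a limit of parallel tempering, motivated by the fact that the large
deviation rate of the empirical measure improves with the swap rate. A run of
length $T$ produces an approximation $\eta_T^\infty$ to a target measure
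$\mu$. It also produces a record $\rho_T$ of how temperatures were assigned to
particles. The limit of $\rho_T$ is always the uniform distribution, and for
this reason it was proposed in \cite{dpfld,dd} as a diagnostic for the quality
of the sampling.

Doll, Dupuis and Nyquist \cite[Proposition 5.1]{ddn} justified the diagnostic
for reversible dynamics on a finite state space. They showed that, given that
$\rho_T$ is at least a fixed distance from uniform, it is exponentially
unlikely that $\eta_T^\infty$ is very close to $\mu$. The difficulty is to
show that the least costly way to produce a nonuniform $\rho_T$ must also
disturb $\eta_T^\infty$. In \cite{ddn} this constrained minimization is
relaxed by Lagrange multipliers and then identified with an ergodic control
problem, using the solvability of the Bellman equation and the strict
convexity of the rate function. A strict bound on the optimal cost then leads
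to a contradiction in the Bellman equation. The argument is given for two
temperatures and outlined for more. We know of no other proof; the recent
study \cite{dpm} of temperature assignments concerns couplings, $L^2$ decay
rates and fast-exchange limits.

Our proof does not characterize the minimizer. Given a nonstationary empirical
measure that yields the correct output $\mu$, we write down another that has a
smaller rate and a larger error in the diagnostic. Adding a small multiple of
the stationary distribution lowers the rate to first order. Removing a
comparable mass from a diagonal state, where all particles coincide, raises it
by at most a second order term. Neither operation affects the unnormalized
error in the diagnostic, and so if slightly more is removed than was added,
renormalizing increases that error. No multipliers, control problem or strict
convexity are needed, and the number of temperatures plays no role. The only
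result we quote is the large deviation principle for a finite reversible
chain, which is also the starting point of \cite{ddn}.

Two ideas are taken from \cite[Lemmas 5.3 and A.1]{ddn}: to look at a diagonal
state, and to combine symmetry with the concavity of the square root at its
neighbors. The passage from a gap between rates to a conditional probability
is standard, and is used there too. The estimate for the added mass is an
instance of the familiar contraction property of Dirichlet forms \cite{fot}.
Our contribution is the perturbation that ties these together.

Section \ref{sec:model} defines the process and the diagnostic, and Section
\ref{sec:LD} states the large deviation principle. The main result and its
proof are in Section \ref{sec:main}.

\section{Infinite swapping on a finite state space}
\label{sec:model}

We work under the assumptions of \cite[Sections 2 and 3]{ddn}. Let $\cS$ be a
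finite set with at least two points, and let $K\geq2$ be the number of
temperatures. For $k=1,\dots,K$, let $\Gamma^k$ be an irreducible rate matrix
on $\cS$ that is reversible with respect to a probability measure $\mu_k$. Let
$\Gamma$ be the rate matrix on $\cS^K$ of $K$ independent chains with these
dynamics. It is irreducible, and reversible with respect to the strictly
positive measure $\mu\doteq\mu_1\times\cdots\times\mu_K$.

\subsection{The infinite swapping process}

For $\sigma$ in the permutation group $\Sigma_K$ and $\bx\in\cS^K$, write
$\bx^\sigma\doteq(x_{\sigma^{-1}(1)},\dots,x_{\sigma^{-1}(K)})$, and set
\[
\bar\mu(\bx)\doteq\frac1{K!}\sum_{\sigma\in\Sigma_K}\mu(\bx^\sigma),
\qquad
\rho(\bx)\doteq\frac{\mu(\bx)}{K!\,\bar\mu(\bx)}.
\]
The INS process $\bY$ starts from an arbitrary fixed state and has jump rates
\[
\Gamma^\infty_{\bx,\by}\doteq\sum_{\sigma\in\Sigma_K}
\rho(\bx^\sigma)\Gamma_{\bx^\sigma,\by^\sigma},\qquad\bx\neq\by.
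\]
It is irreducible, since
$\Gamma^\infty_{\bx,\by}\geq\rho(\bx)\Gamma_{\bx,\by}$. Define weights by
$C(\bx,\bx)\doteq0$ and
\[
C(\bx,\by)\doteq\bar\mu(\bx)\Gamma^\infty_{\bx,\by}
=\frac1{K!}\sum_{\sigma\in\Sigma_K}
\mu(\bx^\sigma)\Gamma_{\bx^\sigma,\by^\sigma},\qquad\bx\neq\by.
\]
The last expression and the reversibility of $\Gamma$ show that
\begin{equation}
C(\bx,\by)=C(\by,\bx)=C(\bx^\sigma,\by^\sigma),\qquad\sigma\in\Sigma_K.
\label{eq:sym}
\end{equation}
In particular, $\bY$ is reversible with respect to $\bar\mu$.

The empirical measure of $\bY$ and the output of the algorithm are
\[
\nu_T\doteq\frac1T\int_0^T\delta_{\bY(t)}\,dt,\qquad
\eta_T^\infty\doteq\frac1T\int_0^T\sum_{\sigma\in\Sigma_K}
\rho(\bY(t)^\sigma)\,\delta_{\bY(t)^\sigma}\,dt.
\]
Both lie in the compact set $\cP(\cS^K)$ of probability measures on $\cS^K$.
They are related by $\eta_T^\infty=M\nu_T$, where, with
$\theta\doteq d\nu/d\bar\mu$,
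\begin{equation}
(M\nu)(\bx)\doteq\rho(\bx)\sum_{\sigma\in\Sigma_K}\nu(\bx^\sigma)
=\frac{\mu(\bx)}{K!}\sum_{\sigma\in\Sigma_K}\theta(\bx^\sigma).
\label{eq:M}
\end{equation}

\subsection{Assignment of temperatures to particles}

The diagnostic is the probability vector
$\rho_T=\{\rho_T^\sigma\}_{\sigma\in\Sigma_K}$ given by
\[
\rho_T^\sigma\doteq\frac1T\int_0^T\rho(\bY(t)^\sigma)\,dt.
\]
Let $w^*$ be the uniform distribution on $\Sigma_K$. Then
$\rho_T-w^*=H\nu_T$, where $H$ is the linear map
\[
(H\nu)_\sigma\doteq\sum_{\bx\in\cS^K}
\left[\rho(\bx^\sigma)-\frac1{K!}\right]\nu(\bx).
\]
Fix any diagonal state $\bd=(x,\dots,x)$, so that $\bd^\sigma=\bd$ for all
$\sigma$. Since $\rho(\bx^\sigma)\bar\mu(\bx)=\mu(\bx^\sigma)/K!$ and
$\rho(\bd)=1/K!$,
\begin{equation}
H\bar\mu=0\qquad\text{and}\qquad H\delta_{\bd}=0.
\label{eq:H}
\end{equation}

\section{The large deviation rate function}
\label{sec:LD}

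For $f:\cS^K\to\mathbb{R}$ and $\nu\in\cP(\cS^K)$ let
\[
\cE(f)\doteq\frac12\sum_{\bx,\by\in\cS^K}C(\bx,\by)[f(\by)-f(\bx)]^2,
\qquad
J(\nu)\doteq\cE\left(\sqrt{d\nu/d\bar\mu}\right).
\]
The function $J$ is finite and continuous. By irreducibility $\cE$ vanishes
only on constants, and hence $J(\nu)>0$ for $\nu\neq\bar\mu$.

Because $\bY$ is an irreducible, reversible chain on a finite set, its
empirical measure satisfies the Donsker--Varadhan large deviation principle
with rate function $J$; see \cite{dv} and, for jump processes,
\cite[Theorem 3.1]{dl}. That is, for every closed set $F$ and open set $G$ in
$\cP(\cS^K)$,
\begin{align}
\limsup_{T\to\infty}\frac1T\log P(\nu_T\in F)&\leq-\inf_{\nu\in F}J(\nu),
\label{eq:upper}\\
\liminf_{T\to\infty}\frac1T\log P(\nu_T\in G)&\geq-\inf_{\nu\in G}J(\nu).
\label{eq:lower}
\end{align}
Expanding the square in $\cE$ gives the formula for $J$ used in \cite{ddn,dl}.

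\section{Analysis of the diagnostic}
\label{sec:main}

Give $\cP(\cS^K)$ any metric $\operatorname{dist}$ that induces its usual
topology, and let $\cN_\epsilon(\mu)$ be the open ball of radius $\epsilon$
about $\mu$. Let $\|\cdot\|$ be any norm or seminorm on
$\mathbb{R}^{\Sigma_K}$. The main result is the following.

\begin{proposition}
\label{prop:main}
For every $a>0$ there are $\epsilon>0$ and $c>0$ such that, for all
sufficiently large $T$,
\begin{equation}
P\left(\eta_T^\infty\in\cN_\epsilon(\mu),\ \|\rho_T-w^*\|\geq a\right)
\leq e^{-cT}P\left(\|\rho_T-w^*\|\geq a\right).
\label{eq:main}
\end{equation}
Thus, whenever it is defined, the conditional probability
\[
P\left(\eta_T^\infty\in\cN_\epsilon(\mu)\ \middle|\ \|\rho_T-w^*\|\geq a\right)
\]
tends to zero exponentially fast as $T\to\infty$.
\end{proposition}

\begin{remark}
With $K=2$ and the Euclidean norm this is \cite[Proposition 5.1]{ddn},
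together with the exponential decay obtained in its proof. Seminorms cover the
diagnostics that are linear images $B\rho_T$, by taking $\|w\|=|Bw|$. An
example is the vector with entries $\sum_{\sigma:\sigma(1)=k}\rho_T^\sigma$,
$k=1,\dots,K$, discussed in \cite[Remark 5.2]{ddn}, which records the
temperatures used by a single particle.
\end{remark}

The proposition follows from one lemma, which supplies the perturbation
described in the Introduction.

\begin{lemma}
\label{lem:perturb}
Suppose that $\nu\in\cP(\cS^K)$ satisfies $M\nu=\mu$ and $\nu\neq\bar\mu$.
Then for all sufficiently small $\alpha>0$,
\[
\nu^\alpha\doteq
\frac{\nu+\alpha\bar\mu-(\alpha+\alpha^2)\delta_{\bd}}{1-\alpha^2}
\]
is a probability measure with $H\nu^\alpha=H\nu/(1-\alpha^2)$ and
$J(\nu^\alpha)<J(\nu)$.
\end{lemma}

\begin{proof}
Let $\theta=d\nu/d\bar\mu$. By \eqref{eq:M}, the average of
$\theta(\bx^\sigma)$ over $\sigma$ equals $1$ for every $\bx$. Hence
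$0\leq\theta\leq K!$ and $\theta(\bd)=1$. By \eqref{eq:sym} we have
$C(\bd,\by)=C(\bd,\by^\sigma)$, so in the following sum $\theta(\by)$ may be
replaced by its average over permutations, giving
\begin{equation}
\sum_{\by}C(\bd,\by)[\theta(\by)-\theta(\bd)]=0.
\label{eq:mean}
\end{equation}

We first add $\alpha\bar\mu$. The density of $\nu+\alpha\bar\mu$ with respect
to $\bar\mu$ is $g^2$, where $g\doteq\sqrt{\theta+\alpha}$. For $z^2\leq K!$,
the squared derivative of $z\mapsto\sqrt{z^2+\alpha}$ is
$z^2/(z^2+\alpha)\leq K!/(K!+\alpha)$. The mean value theorem, applied to each
term of $\cE$ with $z=\sqrt\theta$, therefore gives
\begin{equation}
\cE(g)\leq\frac{K!}{K!+\alpha}\,J(\nu).
\label{eq:gain}
\end{equation}

We next remove the mass $\alpha+\alpha^2$ from $\bd$. This changes the density
at $\bd$ from $1+\alpha$ to $(1+\alpha)(1-\alpha/\bar\mu(\bd))$, which is
positive when $\alpha<\bar\mu(\bd)$. The total mass becomes $1-\alpha^2$, so
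$\nu^\alpha$ is a probability measure, and the formula for $H\nu^\alpha$
follows from \eqref{eq:H}. The removal replaces $g$ by $g-b1_{\{\bd\}}$, where
\[
0\leq b\doteq\sqrt{1+\alpha}\left(1-\sqrt{1-\alpha/\bar\mu(\bd)}\right)
=O(\alpha).
\]
Only the terms of $\cE$ that involve $\bd$ are affected, and
\begin{equation}
\cE(g-b1_{\{\bd\}})=\cE(g)+2b\sum_{\by}C(\bd,\by)[g(\by)-g(\bd)]
+b^2\sum_{\by}C(\bd,\by).
\label{eq:loss}
\end{equation}
The middle term is nonpositive by \eqref{eq:mean}, because
\[
2g(\bd)[g(\by)-g(\bd)]\leq g(\by)^2-g(\bd)^2=\theta(\by)-\theta(\bd).
\]
The last term is $O(\alpha^2)$. Combining \eqref{eq:gain} and
\eqref{eq:loss},
\[
J(\nu^\alpha)=\frac{\cE(g-b1_{\{\bd\}})}{1-\alpha^2}
\leq J(\nu)-\frac{\alpha}{K!}J(\nu)+O(\alpha^2).
\]
Since $\nu\neq\bar\mu$ we have $J(\nu)>0$, and so $J(\nu^\alpha)<J(\nu)$ for
small $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
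For $\epsilon\geq0$ define subsets of $\cP(\cS^K)$ by
\[
F_\epsilon\doteq\{\nu:\operatorname{dist}(M\nu,\mu)\leq\epsilon,\
\|H\nu\|\geq a\},
\qquad G\doteq\{\nu:\|H\nu\|>a\}.
\]
Since $\eta_T^\infty=M\nu_T$ and $\rho_T-w^*=H\nu_T$, it suffices to find
$\epsilon,c>0$ such that
\begin{equation}
P(\nu_T\in F_\epsilon)\leq e^{-cT}P(\nu_T\in G)
\label{eq:goal}
\end{equation}
for large $T$. The set $G$ is open, and the $F_\epsilon$ are compact and
decrease to $F_0$ as $\epsilon\downarrow0$. If $F_0$ is empty, then so is
$F_\epsilon$ for some $\epsilon>0$, and \eqref{eq:goal} is trivial.

Otherwise let $\nu$ minimize $J$ over $F_0$. Then $M\nu=\mu$, and
$\nu\neq\bar\mu$ because $H\nu\neq0$. Lemma \ref{lem:perturb} provides
$\nu^\alpha\in G$ with $J(\nu^\alpha)=J(\nu)-3c$ for some $c>0$. The compact
sets $F_\epsilon\cap\{J\leq J(\nu)-c\}$ decrease to the empty set as
$\epsilon\downarrow0$, so one of them, with $\epsilon>0$, is empty. For this
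$\epsilon$, \eqref{eq:upper} and \eqref{eq:lower} give
\begin{align*}
\limsup_{T\to\infty}\frac1T\log P(\nu_T\in F_\epsilon)&\leq-J(\nu)+c,\\
\liminf_{T\to\infty}\frac1T\log P(\nu_T\in G)&\geq-J(\nu)+3c.
\end{align*}
These imply \eqref{eq:goal}, and hence \eqref{eq:main}, for all large $T$.
\end{proof}

\end{document}
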